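\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the efficiency of trajectory averaging\\
for stochastic approximation MCMC algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruppert and Polyak discovered that a stochastic approximation algorithm can be
made efficient by averaging its trajectory. Liang [\textit{Ann. Statist.}
\textbf{38} (2010) 2823--2856] extended their result to stochastic
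approximation MCMC algorithms with varying truncation. In this paper, we give a
short proof of Liang's theorem. The error is divided by the gain factor and
corrected by the solution of the Poisson equation. The resulting variable obeys
a single recursion, which gives the mean square rate when it is squared and the
linear expansion of the average when it is summed. Neither products of matrices
nor a second Poisson equation are needed. The published statement omits a link
between the gain factor $a_k$ and the smoothness exponent $\rho$ of the mean
field. We prove the theorem whenever $ka_k^{1+\rho}\to0$, and show by an example
that it is false otherwise.
\end{abstract}

\section{Introduction}\label{sec1}

The method of \citet{RM51} locates a zero $\theta^*$ of a function
\[
h(\theta)=\int_{\X}H(\theta,x)f_\theta(dx),\qquad \theta\in\Theta\subset\R^d,
\]
from simulated values of $H$. When $f_\theta$ cannot be sampled directly, the
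next sample is taken from a Markov kernel $P_\theta$ that leaves $f_\theta$
invariant. This gives the stochastic approximation MCMC (SAMCMC) recursion
\begin{equation}\label{basic}
\theta_{k+1}=\theta_k+a_k\{h(\theta_k)+\varepsilon_{k+1}\},\qquad
\varepsilon_{k+1}=H(\theta_k,y_{k+1})-h(\theta_k),
\end{equation}
where $y_{k+1}$ is the new sample, $a_k$ is the gain factor and
$\varepsilon_{k+1}$ is the observation noise.

For martingale difference noise, \citet{R88}, \citet{P90} and \citet{PJ92}
proved that the trajectory average $\bar\theta_n=n^{-1}\sum_{k=1}^n\theta_k$ is
asymptotically normal with the optimal covariance matrix. \citet{L10} obtained
the same conclusion for SAMCMC. His proof expands the error in the matrix
products $\prod_i(I+a_iF)$, where $F$ is the derivative of $h$ at $\theta^*$. It
bounds the mean square error by a sum of five terms, and refers to \citet{C02}
for the estimates on the products and for the nonlinear terms. The closest later
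work is \citet{F15}, who proves a general averaging theorem, allowing several
limit points, and applies it to truncated SAMCMC with bounded $H$ and polynomial
gains. There a separate proposition supplies the mean square rate, and a second
family of Poisson equations controls the conditional covariance of the noise.
\citet{BCDKM21} go through fourth moment bounds, under global stability and a
stronger drift condition. \citet{LLZ23} prove a functional limit theorem for a
kernel that does not depend on $\theta$, taking the required control of the
trajectory as a hypothesis.

In this paper, we derive Liang's theorem from one identity. Let $x_k$ be the
current state of the chain, let $u_\theta$ solve the Poisson equation for
$H(\theta,\cdot)$, and put
\[
z_k=\frac{\theta_k-\theta^*}{a_{k-1}}+P_{\theta_k}u_{\theta_k}(x_k).
\]
Then
\[
z_{k+1}-z_k=h(\theta_k)+e_{k+1}+\text{two small terms},
\]
where $e_{k+1}$ is a martingale difference. Squaring the identity gives
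$E\|z_k\|^2=O(1/a_k)$, after localization, by a one-line induction. Summing it
leaves only $z_n=o_p(\sqrt n)$ on the left, and this is the linear expansion of
$\bar\theta_n$. The Markov chain estimates are all obtained by perturbing the
single kernel $P_{\theta^*}$. In particular, the limiting covariance comes from
a seminorm that $P_{\theta^*}$ leaves invariant, with no further Poisson
equation.

The ingredients have a history. The Poisson decomposition of the noise is that
of \citet{BMP90}, and $z_k$ is essentially the corrected iterate of
\citet{L10}, centered and divided by the gain. Dividing by the gain and summing
by parts is used by \citet{BM11} and \citet{F15}, and the quadratic Lyapunov
function by \citet{PJ92}. Conditioning on the limit point follows \citet{P00}
and \citet{F15}. The perturbation of $(I-P+\Pi)^{-1}$ goes back to \citet{S68};
see also \citet{GM96}. Comparison with a frozen kernel over finitely many steps
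underlies the weak law of \citet{RR07}. Our contribution is the arrangement that
makes these few steps suffice under Liang's conditions. Like \citet{L10}, we
quote the almost sure convergence of the algorithm from \citet{AMP05}. The other
quoted results are textbook facts on geometric ergodicity and martingales.

The paper proceeds as follows. Section~\ref{sec2} describes the algorithm and
states the theorems, including a condition on the gain factor that is missing
from the published statement. Section~\ref{sec3} shows that this condition
cannot be weakened. Section~\ref{sec4} concludes, and the proofs are collected
in the appendices.

\section{Trajectory averaging for a general SAMCMC algorithm}\label{sec2}

\subsection{The algorithm with varying truncation}

We use the truncation scheme of \citet{CZ86}, in the form considered by
\citet{AMP05} and \citet{L10}. Choose compact sets $\K_s$ with
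$\K_s\subset\operatorname{int}(\K_{s+1})$ and $\bigcup_{s\ge0}\K_s=\Theta$, a
set $\X_0\subset\X$, and positive nonincreasing sequences $\{a_k\}$ and
$\{b_k\}$. The run starts from $(\theta_0,x_0)\in\K_0\times\X_0$, with
truncation count $\sigma_0=0$.

\subsubsection*{Varying truncation SAMCMC algorithm}
\begin{itemize}
\item Draw $y_{k+1}$ from $P_{\theta_k}(x_k,\cdot)$, and compute
$\theta_{k+1/2}=\theta_k+a_kH(\theta_k,y_{k+1})$.
\item If $\theta_{k+1/2}\in\K_{\sigma_k}$ and
$\|\theta_{k+1/2}-\theta_k\|\le b_k$, take
$(\theta_{k+1},x_{k+1},\sigma_{k+1})=(\theta_{k+1/2},y_{k+1},\sigma_k)$.
\item Otherwise, restart from a possibly random point
$(\theta_{k+1},x_{k+1})\in\K_0\times\X_0$, and take $\sigma_{k+1}=\sigma_k+1$.
\end{itemize}

We write $\F_k$ for the history of the run through iteration $k$, and $H_\theta$
for $H(\theta,\cdot)$. The function $H$ and the kernels are jointly measurable.
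For $W\ge1$, let $\|g\|_W=\sup_x\|g(x)\|/W(x)$, and let $\LL_W$ be the Banach
space of measurable functions for which this norm is finite.

\subsection{Conditions and results}

Conditions (A$_1$)--(A$_4$) are those of \citet{L10}.

\subsubsection*{Lyapunov condition}
\begin{itemize}
\item[(A$_1$)] The set $\Theta$ is open and $h$ is continuous. There are a
continuously differentiable $v\colon\Theta\to[0,\infty)$ and numbers
$0<M_0<M_1$ with the following properties. We have
$\langle\nabla v,h\rangle\le0$ on $\Theta$; the set
$\LL=\{\theta:\langle\nabla v(\theta),h(\theta)\rangle=0\}$ lies in
$\{v<M_0\}$; the set $\{v\le M_1\}$ is compact; and $v(\LL)$ is nowhere dense.
\end{itemize}

\subsubsection*{Stability condition}
\begin{itemize}
\item[(A$_2$)] There are a matrix $F$ whose eigenvalues have negative real
parts, and constants $c,\gamma>0$ and $\rho\in(0,1]$, such that
\[
\|h(\theta)-F(\theta-\theta^*)\|\le c\|\theta-\theta^*\|^{1+\rho}
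\qquad\text{whenever }\theta^*\in\LL\text{ and }\|\theta-\theta^*\|\le\gamma.
\]
\end{itemize}
Thus $h(\theta^*)=0$ and $F=\partial h(\theta^*)/\partial\theta$ at each
$\theta^*\in\LL$.

\subsubsection*{Drift condition}
\begin{itemize}
\item[(A$_3$)] Each $P_\theta$ is irreducible and aperiodic. There are
$V\colon\X\to[1,\infty)$ and $\alpha\ge2$ with the following property. To every
compact $\K\subset\Theta$ correspond a set $\mathbf C$, an integer $l\ge1$, a
probability measure $\mu$ and constants $\lambda\in(0,1)$, $c>0$ such that, for
$\theta,\theta'\in\K$,
\begin{gather}
P_\theta^lV^\alpha\le\lambda V^\alpha+c\one_{\mathbf C},\qquad
P_\theta V^\alpha\le cV^\alpha,\qquad
P_\theta^l(x,\cdot)\ge c^{-1}\mu\quad(x\in\mathbf C),\label{drift}\\
\|H_\theta\|_V\le c,\qquad
\|H_\theta-H_{\theta'}\|_V\le c\|\theta-\theta'\|,\label{lipH}\\
\|P_\theta g-P_{\theta'}g\|_W\le c\|g\|_W\|\theta-\theta'\|
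\qquad(g\in\LL_W,\ W=V\text{ or }V^\alpha).\label{lipP}
\end{gather}
\end{itemize}

\subsubsection*{Step-size conditions}
\begin{itemize}
\item[(A$_4$)] For some $\tau\in(0,1]$, and with $\alpha$ as in (A$_3$),
\begin{gather*}
\sum_ka_k=\infty,\qquad ka_k\to\infty,\qquad
\frac{a_{k+1}-a_k}{a_k}=o(a_{k+1}),\qquad b_k=O\bigl(a_k^{(1+\tau)/2}\bigr),\\
\sum_{k\ge1}\frac{a_k^{(1+\tau)/2}}{\sqrt k}<\infty,\qquad
\sum_k\{a_kb_k+(a_k/b_k)^\alpha\}<\infty.
\end{gather*}
\end{itemize}
A monotone summable sequence is $o(1/k)$, so (A$_4$) gives
$ka_k^{1+\tau}\to0$. Also, $a_k^{\alpha(1-\tau)/2}=O((a_k/b_k)^\alpha)$ is
summable while $a_k$ is not, so $\alpha(1-\tau)>2$. Hence $\tau<1$ and
\begin{equation}\label{steps}
\alpha>2,\qquad
0\le\delta_k:=\frac1{a_k}-\frac1{a_{k-1}}\to0,\qquad
b_k=O(\sqrt{a_k}),\qquad b_k=o(k^{-1/2}).
\end{equation}

The exponents $\rho$ and $\tau$ have to be linked. We assume that
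\begin{equation}\label{link}
ka_k^{1+\rho}\to0.
\end{equation}
This follows from (A$_4$) if $\tau\le\rho$, and so always if $\rho=1$.
\citet{PJ92} use the same exponent in the two conditions. \citet{L10} states no
link, although his Lemma~A.8, which sums the nonlinear remainder, needs one.
Theorem~\ref{thm:sharp} below shows that the conclusion is false without
\eqref{link}.

Throughout, the initial sets satisfy $\sup_{\X_0}V<\infty$ and
$\K_0\subset\{v\le M_0\}$. Convergence of the algorithm is provided by
Theorems~5.4 and~5.5 and Proposition~6.1 of \citet{AMP05}.

\begin{theorem}[Andrieu, Moulines and Priouret]\label{thm:amp}
Under \textup{(A$_1$), (A$_3$)} and \textup{(A$_4$)}, almost surely
$\sup_k\sigma_k<\infty$ and $\operatorname{dist}(\theta_k,\LL)\to0$.
\end{theorem}

For the gain conditions of that paper, note that $\sum a_k^p<\infty$ for all
$p>1+\tau$. Since $\tau<1$, this gives $\sum a_k^2<\infty$, and
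$\sum a_kb_k^\beta<\infty$ for $\beta$ close to $1$.

The set $\LL$ is compact by (A$_1$), and its points are isolated by (A$_2$), so
it is finite. The increments of $\theta_k$ tend to zero after the last
truncation. Therefore $\theta_k$ converges almost surely to a point
$\theta_\infty\in\LL$. We fix $\theta^*\in\LL$ such that
$\Omega^*=\{\theta_\infty=\theta^*\}$ has positive probability. If $\LL$ is a
single point, conditioning on $\Omega^*$ has no effect.

The Poisson equation
\begin{equation}\label{poisson}
u_\theta-P_\theta u_\theta=H_\theta-h(\theta)
\end{equation}
has a solution in $\LL_V$, unique up to an additive constant (see the proof of
Lemma~\ref{lem:pert}). Put $w_\theta=P_\theta u_\theta$ and
\[
e_{k+1}=u_{\theta_k}(y_{k+1})-w_{\theta_k}(x_k),\qquad
q_\theta=P_\theta(u_\theta u_\theta^T)-w_\theta w_\theta^T,\qquad
Q=\int q_{\theta^*}\,df_{\theta^*}.
\]
These three quantities do not depend on the additive constant. Given $\F_k$, the
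vector $e_{k+1}$ has mean zero and covariance matrix $q_{\theta_k}(x_k)$. The
next two theorems correspond to Theorems~2.2 and~2.3 of \citet{L10}.

\begin{theorem}\label{thm:clt}
Assume \textup{(A$_1$)--(A$_4$)} and \eqref{link}. Conditionally on $\Omega^*$,
\[
\sqrt n(\bar\theta_n-\theta^*)\longrightarrow N(0,\Gamma)
\quad\text{in distribution},\qquad \Gamma=F^{-1}Q(F^{-1})^T.
\]
\end{theorem}

Efficiency is understood in the sense of \citet{TLC99}.

\begin{df}
An estimator $Z_n$ computed from the trajectory is \emph{asymptotically
efficient} if $\sqrt n(Z_n-\theta^*)$ tends in distribution to
$N(0,F^{-1}\tilde Q(F^{-1})^T)$, where $\tilde Q$ is the asymptotic covariance
matrix of $n^{-1/2}\sum_{k=1}^n\varepsilon_k$.
\end{df}

\citet{L10} describes $Q$ as $\lim_kE(e_ke_k^T)$. He defines $e_k$ only after
the last truncation, and takes expectations as though that time, and the compact
set containing the trajectory, were fixed. Since (A$_3$) does not restrict the
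growth of its constants with $\K$, we make this localization explicit. For a
sufficiently small closed ball $B$ centered at $\theta^*$, let
\[
A^m=\{\theta_k\in B\text{ and }\sigma_k=\sigma_m\text{ for all }k\ge m\}.
\]
By Theorem~\ref{thm:amp}, these events increase to $\Omega^*$, up to a null set.

\begin{theorem}\label{thm:eff}
Assume \textup{(A$_1$)--(A$_4$)} and \eqref{link}. Conditionally on $\Omega^*$,
the estimator $\bar\theta_n$ is asymptotically efficient. More precisely,
\begin{equation}\label{eff}
\frac1{\sqrt n}\sum_{k=1}^n\varepsilon_k\longrightarrow N(0,Q),\qquad
\sqrt n(\bar\theta_n-\theta^*)
=-\frac{F^{-1}}{\sqrt n}\sum_{k=1}^n\varepsilon_k+o_p(1).
\end{equation}
Moreover, for every sufficiently large $m$,
\begin{equation}\label{cov}
Q=\lim_{k\to\infty}E(e_ke_k^T\mid A^m)
=\lim_{n\to\infty}\operatorname{Cov}
\Biggl(\frac1{\sqrt n}\sum_{k=m+1}^n\varepsilon_k\Biggm|A^m\Biggr).
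\end{equation}
\end{theorem}

If $\{\|e_k\|^2\}$ is uniformly integrable, we may let $m\to\infty$ in
\eqref{cov} and obtain $Q=\lim_kE(e_ke_k^T\mid\Omega^*)$. For a single limit
point, this is the unconditional formula.

\section{Trajectory averaging for a mean field of low smoothness}\label{sec3}

Nonlinearity of $h$ biases the average; see \citet{LLZ26} and \citet{ZX26} for
its effect on rates of Gaussian approximation. The following example shows that
the bias destroys the limit theorem as soon as \eqref{link} fails.

Fix $\rho\in(0,1]$. Let $\Theta=\R$ and $\X=\X_0=\{-1,1\}$, let every
$P_\theta(x,\cdot)$ be uniform, and take
\[
H(\theta,x)=-\theta+\phi(\theta)+x,\qquad
\phi(\theta)=\tfrac12\min(\theta^+,1)^{1+\rho},\qquad
\K_s=[-2-s,2+s],\qquad\theta_0=0.
\]
Then $h(\theta)=-\theta+\phi(\theta)$ is Lipschitz, and $\theta h(\theta)<0$ for
$\theta\ne0$. Conditions (A$_1$)--(A$_3$) hold with $v(\theta)=\theta^2$,
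$M_0=4$, $\LL=\{0\}$, $F=-1$, $V=1$ and any $\alpha$.

\begin{theorem}\label{thm:sharp}
In this model, let $\{a_k\}$ and $\{b_k\}$ satisfy \textup{(A$_4$)}, with
$a_0=1$ and $b_k\ge3a_k$. If \eqref{link} fails, then $\sqrt n\,\bar\theta_n$
does not converge to any centered normal law.
\end{theorem}

For instance, take $\rho=1/5$, $a_k=(k+1)^{-3/4}$ and $b_k=3a_k^{3/4}$. Then
(A$_4$) holds with $\tau=1/2$ and $\alpha=6$, while $ka_k^{1+\rho}\to\infty$.

\section{Conclusion}\label{sec4}

We have obtained the asymptotic normality and efficiency of the trajectory
average from one recursion for the scaled and corrected error. After division by
the gain, the martingale term and the nonlinear remainder enter the average with
constant weights. This is why the matrix products of the original proof, and the
estimates on them, are no longer needed.

Condition \eqref{link} is automatic when $h$ has bounded second derivatives near
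$\theta^*$. \citet{L10} verifies this smoothness for the stochastic
approximation Monte Carlo algorithm of \citet{LLC07}, so the condition places no
new restriction on that application.

\appendix

\section{Proofs of Theorems \ref{thm:clt} and \ref{thm:eff}}\label{appA}

We quote two standard results. The first is contained in Theorems~15.0.1
and~16.0.1 of \citet{MT09}.

\begin{lemma}\label{lem:mt}
Let $P$ be an irreducible and aperiodic kernel. Suppose that
$PW\le\lambda W+c\one_{\mathbf C}$, where $1\le W<\infty$, $\lambda<1$ and the
set $\mathbf C$ is small. Then $P$ has a unique invariant probability $\pi$,
with $\pi(W)<\infty$. The operator $\Pi g=\pi(g)$ is the limit of $P^j$, at a
geometric rate, in the operator norm of $\LL_W$.
\end{lemma}

The second is Corollary~3.1 of \citet{HH80}, applied to $t^T\xi_k/\sqrt n$. The
moment bound supplies the Lindeberg condition.

\begin{lemma}\label{lem:hh}
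Let $\{\xi_k,\F_k\}$ be a martingale difference sequence that is bounded in
$L^\alpha$ for some $\alpha>2$. Suppose that
$n^{-1}\sum_{k\le n}E(\xi_k\xi_k^T\mid\F_{k-1})$ converges in probability to a
possibly random matrix $\Sigma$. Then
\[
E\exp\Bigl(in^{-1/2}\sum_{k\le n}t^T\xi_k\Bigr)\to E\exp(-t^T\Sigma t/2),
\qquad t\in\R^d.
\]
\end{lemma}

From now on we assume (A$_1$)--(A$_4$). Condition \eqref{link} is not used in
any of the lemmas. We translate $\theta^*$ to $0$, and write $P=P_0$ and
$\pi=f_0$. The letter $C$ stands for constants that do not depend on $k$ or $n$.
We use the inner product norm
\[
|x|^2=\int_0^\infty\|e^{tF}x\|^2\,dt,
\]
its operator norm, and $\|\xi\|_2=(E|\xi|^2)^{1/2}$. Since
$|x+aFx|^2=|x|^2-a\|x\|^2+a^2|Fx|^2$, there is $\kappa>0$ such that
\begin{equation}\label{contract}
|I+aF|\le1-2\kappa a\qquad\text{for all small }a>0.
\end{equation}

\begin{lemma}\label{lem:pert}
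For a sufficiently small ball $B$ centered at $0$, the following hold.
\begin{itemize}
\item[\textup{(i)}] $\pi(V^\alpha)<\infty$, and $P^j\to\Pi$ geometrically in the
operator norm of $\LL_V$.
\item[\textup{(ii)}] There are $\lambda'<1$ and a function $U$ with
$V^\alpha\le U\le CV^\alpha$ such that $P_\theta U\le\lambda'U+C$ for
$\theta\in B$.
\item[\textup{(iii)}] The solutions $u_\theta$ can be chosen so that
$\theta\mapsto u_\theta$ and $\theta\mapsto w_\theta$ are Lipschitz from $B$ to
$\LL_V$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $U=\sum_{j=0}^{l-1}P^jV^\alpha$. By \eqref{drift},
$V^\alpha\le U\le CV^\alpha$ and
\[
PU=U-V^\alpha+P^lV^\alpha\le\lambda_1U+c\one_{\mathbf C}
\qquad\text{for some }\lambda_1<1.
\]
By Jensen's inequality, $U^{1/\alpha}$ satisfies an inequality of the same form.
Lemma~\ref{lem:mt} for $U$ and $U^{1/\alpha}$ gives (i). By \eqref{lipP},
$|P_\theta U-PU|\le C|\theta|U$, which gives (ii).

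The proof of (i) applies at every $\theta\in\Theta$. Hence
$f_\theta(V)<\infty$, the series $\sum_{j\ge0}\{P_\theta^jH_\theta-h(\theta)\}$
solves \eqref{poisson}, and two solutions in $\LL_V$ differ by a constant.

For (iii), consider the bounded operators $T_\theta=I-P_\theta+\Pi$ on $\LL_V$.
They are Lipschitz in $\theta$ by \eqref{lipP}, and $T_0$ has the inverse
$I+\sum_{j\ge1}(P^j-\Pi)$. By the Neumann series, $T_\theta^{-1}$ exists and is
bounded and Lipschitz on a small ball. So $u_\theta=T_\theta^{-1}H_\theta$ and
$P_\theta u_\theta$ are Lipschitz, by \eqref{lipH} and \eqref{lipP}. Integrating
$u_\theta-P_\theta u_\theta+\pi(u_\theta)=H_\theta$ against $f_\theta$ shows
that $\pi(u_\theta)=h(\theta)$. Thus $u_\theta$ solves \eqref{poisson}.
\end{proof}

We now localize. Shrink $B$ so that $B\cap\LL=\{0\}$ and, on $B$, both the
inequality in (A$_2$) and $|h(\theta)-F\theta|\le\kappa|\theta|/2$ hold. Fix $m$
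so large that $\Prob(A^m)>0$ and, for $k\ge m$, we have $\delta_k\le\kappa/2$
and \eqref{contract} holds with $a=a_{k-1}$. Constants may depend on $m$. For
$k\ge m$, put
\[
\chi_k=\one\{\theta_m,\dots,\theta_k\in B,\ \sigma_k=\sigma_m\}.
\]
Then $\chi_k$ is $\F_k$-measurable and decreases to $\chi=\one_{A^m}$. When
$\chi_{k+1}=1$, recursion \eqref{basic} holds, $x_{k+1}=y_{k+1}$ and
$\|\theta_{k+1}-\theta_k\|\le b_k$.

The points $\theta_0,\dots,\theta_m$ lie in $\K_m$, and $V$ is bounded on
$\X_0$. So the second inequality in \eqref{drift} gives
$EV^\alpha(x_m)<\infty$. By Lemma~\ref{lem:pert}(ii),
\[
E\chi_{k+1}U(x_{k+1})\le E\chi_kU(y_{k+1})\le\lambda'E\chi_kU(x_k)+C.
\]
Together with Lemma~\ref{lem:pert}(iii), this yields
\begin{equation}\label{moment}
\sup_{k\ge m}E\chi_k\{V^\alpha(x_k)+V^\alpha(y_{k+1})+|e_{k+1}|^\alpha\}<\infty.
\end{equation}
Define the martingale $M_n=\sum_{k=m}^{n-1}\chi_ke_{k+1}$. The next lemma is the
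main step.

\begin{lemma}\label{lem:main}
We have $\|\chi_k\theta_k\|_2\le C\sqrt{a_k}$ for $k\ge m$, and
\begin{equation}\label{sums}
\Biggl\|\chi\Biggl(\sum_{k=m}^{n-1}h(\theta_k)+M_n\Biggr)\Biggr\|_2=o(\sqrt n),
\qquad
\Biggl\|\chi\Biggl(\sum_{k=m}^{n-1}\varepsilon_{k+1}-M_n\Biggr)\Biggr\|_2
=o(\sqrt n).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
\zeta_k=w_{\theta_k}(x_k),\qquad
\nu_{k+1}=w_{\theta_{k+1}}(x_{k+1})-w_{\theta_k}(x_{k+1}),\qquad
z_k=\frac{\theta_k}{a_{k-1}}+\zeta_k.
\]
By Lemma~\ref{lem:pert}(iii) and \eqref{moment}, $\|\chi_k\zeta_k\|_2\le C$ and
$\|\chi_{k+1}\nu_{k+1}\|_2\le Cb_k$. When $\chi_{k+1}=1$, the Poisson equation
gives
\begin{equation}\label{noise}
\varepsilon_{k+1}=e_{k+1}+\nu_{k+1}+\zeta_k-\zeta_{k+1}.
\end{equation}
Dividing \eqref{basic} by $a_k$ and substituting \eqref{noise}, we obtain
\begin{equation}\label{key}
z_{k+1}-z_k=h(\theta_k)+\delta_k\theta_k+e_{k+1}+\nu_{k+1}.
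\end{equation}

\emph{Step} 1 (squaring). Write $a=a_{k-1}$ and $s_k=E\chi_k|z_k|^2<\infty$.
When $\chi_k=1$, the vector $h(\theta_k)+\delta_k\theta_k$ is within
$\kappa|\theta_k|$ of $F\theta_k$. It therefore equals $F_k\theta_k$, where
$F_k$ is an $\F_k$-measurable perturbation of $F$, of rank at most one, with
$|F_k-F|\le\kappa$. Since $\theta_k=a(z_k-\zeta_k)$, identity \eqref{key}
becomes
\[
z_{k+1}=\{(I+aF_k)z_k+e_{k+1}\}+\{\nu_{k+1}-aF_k\zeta_k\}.
\]
By \eqref{contract} and $E(e_{k+1}\mid\F_k)=0$, the first brace times $\chi_k$
has second moment at most $(1-\kappa a)^2s_k+C$. The second brace times
$\chi_{k+1}$ has second moment at most $C(b_k^2+a^2)\le Ca$. Now use
$\chi_{k+1}\le\chi_k$ and
$|p+q|^2\le(1+\kappa a)|p|^2+\{1+(\kappa a)^{-1}\}|q|^2$ to get
\[
s_{k+1}\le(1-\kappa a_{k-1})s_k+C.
\]
Let $K=\max(a_{m-1}s_m,C/\kappa)$. If $s_k\le K/a_{k-1}$, then
$s_{k+1}\le K/a_{k-1}-\kappa K+C\le K/a_k$. Hence $s_k\le K/a_{k-1}$ for all
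$k\ge m$. As $a_{k-1}/a_k=1+\delta_ka_{k-1}$ is bounded,
\[
\|\chi_k\theta_k\|_2\le a_{k-1}(\sqrt{s_k}+C)\le C\sqrt{a_k}.
\]

\emph{Step} 2 (summing). On $A^m$, the sum of \eqref{key} is
\[
\sum_{k=m}^{n-1}h(\theta_k)+M_n
=z_n-z_m-\sum_{k=m}^{n-1}(\delta_k\theta_k+\nu_{k+1}).
\]
By Step~1 and $\delta_k\sqrt{a_k}\le2(a_k^{-1/2}-a_{k-1}^{-1/2})$, the right
side times $\chi$ has $L^2$ norm at most $C(a_n^{-1/2}+\sum_{k<n}b_k)$. This is
$o(\sqrt n)$, because $na_n\to\infty$ and $b_k=o(k^{-1/2})$. Summing
\eqref{noise} in the same way bounds the second norm in \eqref{sums} by
$C(1+\sum_{k<n}b_k)$.
\end{proof}

It remains to find the covariance of the martingale.

\begin{lemma}\label{lem:cov}
We have $E\chi_kq_{\theta_k}(x_k)\to\Prob(A^m)Q$, and
$n^{-1}\sum_{k=m}^{n-1}\chi_kq_{\theta_k}(x_k)\to\chi Q$ in $L^1$.
\end{lemma}

\begin{proof}
For real $g\in\LL_{V^\alpha}$, define the seminorm
\[
S(g)=\limsup_k|E\chi_kg(x_k)|
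+\limsup_nE\Biggl|\frac1n\sum_{k=m}^{n-1}\chi_kg(x_k)\Biggr|.
\]
By \eqref{moment}, $S(g)\le C\|g\|_{V^\alpha}$. If $g$ is bounded, then
$\chi_{k+1}g(x_{k+1})-\chi_kPg(x_k)$ equals
\[
\chi_k\{g(y_{k+1})-P_{\theta_k}g(x_k)\}
+\chi_k(P_{\theta_k}-P)g(x_k)-(\chi_k-\chi_{k+1})g(y_{k+1}).
\]
The first term is a bounded martingale difference, so it has mean zero and its
averages tend to zero in $L^2$. The second is at most
$C\chi_k|\theta_k|V(x_k)$ in absolute value, and tends to zero in $L^1$ by
Lemma~\ref{lem:main} and \eqref{moment}. The third tends to zero in $L^1$
because $\chi_k$ converges. Hence $S(g)=S(Pg)$ for all bounded $g$. By
Lemma~\ref{lem:pert}(i),
\[
S(g-\pi(g))=S(P^jg-\pi(g))\le C\|P^jg-\pi(g)\|_V\to0
\qquad\text{as }j\to\infty.
\]
So $S(g-\pi(g))=0$. This extends to all $g\in\LL_{V^2}$, because
$\pi(V^\alpha)<\infty$ and
$\|g\one_{\{V>R\}}\|_{V^\alpha}\le R^{2-\alpha}\|g\|_{V^2}\to0$ as $R\to\infty$.

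Jensen's inequality gives $P_\theta V^2\le CV^2$ for $\theta\in B$. With
Lemma~\ref{lem:pert}(iii) and \eqref{lipP} for $W=V^\alpha$, it follows that
\[
|q_\theta|\le CV^2,\qquad|q_\theta-q_0|\le C|\theta|V^\alpha
\qquad(\theta\in B).
\]
Applying the previous paragraph to the entries of $q_0$, and using
$\chi_k\downarrow\chi$, proves both assertions with $q_0$ in place of
$q_{\theta_k}$. Finally, splitting according to whether $V(x_k)\le R$,
\[
E\chi_k|q_{\theta_k}(x_k)-q_0(x_k)|\le CR^\alpha\sqrt{a_k}+CR^{2-\alpha}.
\]
Let $k\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By \eqref{moment} and Lemmas~\ref{lem:hh} and~\ref{lem:cov},
\[
E\exp(it^TM_n/\sqrt n)\to\Prob(A^m)e^{-t^TQt/2}+1-\Prob(A^m).
\]
Outside $A^m$ the sequence $M_n$ is eventually constant, so that part of the
expectation tends to $1-\Prob(A^m)$. Subtracting it, we find
\begin{equation}\label{mclt}
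M_n/\sqrt n\longrightarrow N(0,Q)\qquad\text{conditionally on }A^m.
\end{equation}
By (A$_2$), Lemma~\ref{lem:main}, Jensen's inequality and \eqref{link},
\[
E\chi\sum_{k=m}^{n-1}|h(\theta_k)-F\theta_k|
\le C\sum_{k=m}^{n-1}a_k^{(1+\rho)/2}=o(\sqrt n).
\]
So $h(\theta_k)$ may be replaced by $F\theta_k$ in \eqref{sums}, with
convergence in probability. The terms $\theta_1,\dots,\theta_{m-1}$ and
$\theta_n$ are negligible, and therefore
\begin{equation}\label{linear}
\sqrt n\,\bar\theta_n=-F^{-1}M_n/\sqrt n+o_p(1)
\qquad\text{conditionally on }A^m.
\end{equation}
Thus $\sqrt n\,\bar\theta_n\to N(0,\Gamma)$ conditionally on $A^m$. The limit
does not depend on $m$, and $\Prob(\cdot\mid A^m)\to\Prob(\cdot\mid\Omega^*)$ in
total variation as $m\to\infty$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
The second estimate in \eqref{sums}, together with \eqref{mclt} and
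\eqref{linear}, gives \eqref{eff} conditionally on $A^m$. Letting $m\to\infty$
gives it conditionally on $\Omega^*$.

By Lemma~\ref{lem:cov}, $E\chi_ke_{k+1}e_{k+1}^T\to\Prob(A^m)Q$. H\"older's
inequality and \eqref{moment} allow us to replace $\chi_k$ by $\chi$, which
proves the first equality in \eqref{cov}. Burkholder's inequality
\citep[Theorem~2.10]{HH80} and \eqref{moment} give
$E|M_n|^\alpha\le Cn^{\alpha/2}$. As $\alpha>2$, the first two moments converge
in \eqref{mclt}. The second equality in \eqref{cov} now follows from
\eqref{sums}.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

Each update is a convex combination of $\theta_k$ and
$\phi(\theta_k)+y_{k+1}$. By induction, $|\theta_k|\le3/2$, the increments are
at most $3a_k\le b_k$, and no truncation occurs. The $x_k$, $k\ge1$, are
independent random signs, and $e_k=x_k$. Since $\Prob(A^m)\to1$, the first
estimate in \eqref{sums} gives
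\[
\sqrt n\,\bar\theta_n=G_n+R_n+o_p(1),\qquad
G_n=\frac1{\sqrt n}\sum_{k=1}^nx_k,\qquad
R_n=\frac1{\sqrt n}\sum_{k=1}^n\phi(\theta_k)\ge0.
\]

To bound $R_n$ from below, let $\eta_0=0$ and
$\eta_{k+1}=(1-a_k)\eta_k+a_kx_{k+1}$. Then $\theta_k\ge\eta_k$, because
$\phi\ge0$. From $E\eta_1^2=1$ and $E\eta_{k+1}^2=(1-a_k)^2E\eta_k^2+a_k^2$,
induction gives $E\eta_k^2\ge a_k/2$ for $k\ge1$. As a weighted sum of
independent signs, $\eta_k$ is symmetric and satisfies
$E\eta_k^4\le3(E\eta_k^2)^2$. The Paley--Zygmund inequality yields
\[
\Prob(\eta_k\ge\sqrt{a_k}/2)\ge1/24.
\]
The proportion of indices $k\le n$ with $\theta_k\ge\sqrt{a_n}/2$ therefore has
mean at least $1/24$. So it is at least $1/48$ with probability at least $1/48$,
and
\[
\Prob\bigl\{R_n\ge(na_n^{1+\rho})^{1/2}/384\bigr\}\ge1/48.
\]

If \eqref{link} fails, $R_n$ does not tend to zero in probability. Since
$\{G_n\}$ is tight, neither does the nonnegative variable
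$\arctan(G_n+R_n)-\arctan(G_n)$. As $E\arctan(G_n)=0$ by symmetry, we obtain
\[
\limsup_nE\arctan(\sqrt n\,\bar\theta_n)>0.
\]
Convergence to a centered normal law would force these expectations to tend to
zero. \qed

\end{document}
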